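\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide,hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{theo}[defn]{Theorem}
\newtheorem{coro}[defn]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{rk}[defn]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Li}{\mathscr{L}}
\newcommand{\Hyp}{\mathscr{H}}

\title[Optimal decay for the stability of Ricci solitons]{Optimal decay conditions for the stability of steady and expanding gradient Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Strictly stable steady and expanding gradient Ricci solitons are known to be dynamically stable under perturbations that decay exponentially in the potential. We show that polynomial decay suffices when the potential is proper and, in the steady case, the curvature decays linearly. For expanders whose curvature decays at any power rate, no decay of the perturbation is needed. For the Bryant soliton in every dimension $n\geq3$, we find the critical decay rate of perturbations: it is $r^{-1}$ in the DeTurck gauge, and $r^{-1/2}$, with derivatives, modulo diffeomorphisms. Below the second rate, arbitrarily small perturbations can produce a finite time singularity.
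\end{abstract}
\maketitle

\section{Introduction}

Ricci solitons move under the Ricci flow only by diffeomorphisms and scaling, so they are natural candidates for its long time behaviour. We ask how slowly a perturbation of a non compact soliton may decay at infinity if the flow is to stay close to the soliton.

Throughout, $(M^n,g_0,\nabla f)$ is a complete connected gradient Ricci soliton with bounded curvature:
\[
\nabla^2f=\Ric+\frac{\epsilon}{2}g_0,
\]
with $\epsilon=0$ (steady) or $\epsilon=1$ (expanding). In the steady case we assume $f$ non constant and we normalize $R+|\nabla f|^2=1$. We write $X=\nabla f$, $d\mu_f=e^fd\mu_{g_0}$, and $r_p$ for the distance to a fixed point. The soliton is a stationary point of the modified Ricci harmonic map heat flow
\begin{equation}\tag{MRHF}
\partial_tg=-2\Ric(g)-\epsilon g+\Li_{X+V}g,\qquad V^k=g^{ij}\big(\Gamma(g)_{ij}^k-\Gamma(g_0)_{ij}^k\big).
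\end{equation}
We set $h(t)=g(t)-g_0$ and $h_0=h(0)$. The linearized equation is $\partial_th=-Lh$, where $L=-\Delta-\nabla_X-2\Rm\ast$ and $(\Rm\ast h)_{ij}=\Rm_{iklj}h_{kl}$.

\begin{defn}
The soliton is strictly stable if there is $\lambda>0$ such that $\int_M\langle Lh,h\rangle d\mu_f\geq\lambda\int_M|h|^2d\mu_f$ for all compactly supported symmetric $2$-tensors $h$.
\end{defn}

Deruelle \cite[Theorem 1.2]{Der} proved that strict stability implies dynamical stability under a hypothesis $(\Hyp)$: $\Ric\geq0$ and $R\to0$ at infinity in the steady case, quadratic growth of $f$ in the expanding case. His perturbations lie in $L^2(d\mu_f)$, so they decay roughly like $e^{-f/2}$, and they are small in $L^\infty$ in terms of their $L^2(d\mu_f)$ norm. This theorem is the source of the recent dynamical stability results for K\"ahler expanders \cite{LT}, Appleton's solitons \cite{Law} and Lai's four dimensional solitons \cite{HHS}. Unstable expanders are studied in \cite{DOS}.

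Slower decay has been reached under additional structure. Deruelle and Lamm \cite{DL} proved the $L^\infty$ stability of expanders with positive curvature operator and quadratic curvature decay; see \cite{CLL1,CLL2} for related weak stability results. K\"ahler perturbations are treated in \cite{CS,Che}. On the Bryant soliton, Carson \cite[Section 5]{Car} proved stability for a weight comparable to $R$, given a priori control at infinity. Bamler and Kleiner \cite{BK} use the weights $R^{1+\chi}$, $\chi>0$, in dimension $3$.

Our first result needs no curvature sign and no symmetry. Let $\rho(x)$ be the largest eigenvalue of $2\Rm\ast$ on $S^2T_x^*M$.

\begin{defn}
Let $a\geq0$. The soliton satisfies $(\Hyp_a)$ if $f$ is proper, $f\geq1$ after adding a constant, and, with $\omega:=f^{\epsilon-1}$,
\[
|\Rm|\leq C\omega\min\{1,f^{a-\gamma}\},\qquad \rho\leq(a+Cf^{-\gamma})\,\omega
\]
for some $C>0$ and $\gamma\in(0,1)$. We write $\|h\|_a:=\sup_Mf^a|h|$.
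\end{defn}

Every expander satisfying $(\Hyp)$, and every steady soliton with proper $f\geq1$ and $|\Rm|=O(1/f)$, satisfies $(\Hyp_a)$ for all positive $a>\limsup_{x\to\infty}\rho/\omega$.

\begin{theo}\label{theo-main}
Let $(M,g_0,\nabla f)$ be strictly stable and satisfy $(\Hyp_a)$. There are $\delta,C>0$ such that every smooth $h_0$ with $\|h_0\|_a\leq\delta$ is the initial value of an immortal solution to (MRHF) with the following properties.
\begin{enumerate}
\item $\|h(t)\|_a\leq C\|h_0\|_a$ for all $t\geq0$.
\item $\limsup_{t\to\infty}\|h(t)\|_a\leq C\limsup_{x\to\infty}f^a|h_0|$. In particular, $g(t)\to g_0$ if $|h_0|=o(f^{-a})$.
\item In the expanding case, let $a'>a$ and $0<\kappa<\min\{\lambda,a'-a\}$. If $\delta$ is small in terms of $\kappa$, then $\|h(t)\|_{a'}\leq C(a',\kappa)e^{-\kappa t}\|h_0\|_{a'}$.
\end{enumerate}
For $t\geq1$, the same estimates hold for $\nabla^kh$, with constants depending on $k$.
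\end{theo}

If an expander has $|\Rm|=O(r_p^{-\gamma})$ with $\gamma>0$, then $\nabla^2f\geq g_0/4$ at infinity. Hence $f$ is comparable to $r_p^2$ there, and $(\Hyp_0)$ holds.

\begin{coro}\label{coro-exp}
A strictly stable expander with $|\Rm|=O(r_p^{-\gamma})$ for some $\gamma>0$ is stable under all $L^\infty$-small perturbations, and the flow converges to $g_0$ whenever $h_0$ tends to $0$ at infinity.
\end{coro}

Lavoyer and Thompson \cite{LT} proved that asymptotically conical K\"ahler expanders are strictly stable. Corollary \ref{coro-exp} therefore applies to all of them, with perturbations that need not be K\"ahler.

\begin{rk}
The Bryant soliton is strictly stable \cite{Der} and satisfies $(\Hyp_1)$ by Lemma \ref{lem-bry}. Proposition \ref{prop-opt} shows that estimate (1) fails on it for every $a<1$. It also shows that estimate (3) implies strict stability.
\end{rk}

The hypothesis $(\Hyp)$ allows steady solitons whose full curvature does not decay. The next statement covers them. It comes from a small change in Deruelle's argument.

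\begin{theo}\label{theo-gen}
Let $(M,g_0,\nabla f)$ be strictly stable. Let $b=1$ in the expanding case and $b\in(1-2\sqrt\lambda,1]$ in the steady case. Assume that $\int_{B(x,r)}e^{bf}d\mu_{g_0}\geq vr^n$ for some $v>0$, all $x\in M$ and all $r\leq1$. Then for every $I>0$ there is $\delta>0$ such that every smooth $h_0$ with
\[
\int_M|h_0|^2e^{bf}d\mu_{g_0}\leq I,\qquad\|h_0\|_\infty\leq\delta
\]
is the initial value of an immortal solution to (MRHF) converging exponentially to $g_0$ in every $C^k$ norm.
\end{theo}

Under $(\Hyp)$, the volume condition holds for every $b>0$ by the Bishop--Gromov theorem. The case $b=1$ thus contains \cite[Theorem 1.2]{Der}.

In a second part, we drop the fixed gauge and go beyond the rate $r_p^{-1}$. Let $(M,g_0,\nabla f)$ be the Bryant soliton of dimension $n\geq3$, with tip $o$ and scalar curvature $R_0$, which is comparable to $(1+r_p)^{-1}$. Set
\[
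\|h\|_*:=\sup_M\Big(R_0^{-1}|\nabla h|+\sum_{k=0}^5R_0^{-k/2}|\nabla^kh|\Big).
\]
We say that $(M,g,x)$ is \emph{$\eta$-close} to $(N,\bar g,y)$ if some embedding of $B_{\bar g}(y,1/\eta)$ into $M$ maps $y$ to $x$ and pulls $g$ back to a metric within $\eta$ of $\bar g$ in $C^4$.

\begin{theo}\label{theo-bry}
For every $\eta>0$ there is $\delta>0$ such that the following holds if $\|h\|_*\leq\delta$.
\begin{enumerate}
\item The Ricci flow $g(t)$ with bounded curvature starting from $g_0+h$ is immortal, and there are points $p_t$ such that $(M,g(t),p_t)$ is $\eta$-close to $(M,g_0,o)$ for all $t\geq0$.
\item If moreover $|h|+R_0^{-1}(|\nabla h|+|\nabla^2h|)\to0$ at infinity, then $(M,g(t),p_t)$ converges smoothly to $(M,g_0,o)$ in the pointed Cheeger--Gromov sense as $t\to\infty$.
\end{enumerate}
\end{theo}

\begin{theo}\label{theo-pinch}
There are smooth compactly supported tensors $h_j$, whose supports leave every compact set, such that $|\nabla^kh_j|\leq C_kR_0^{(1+k)/2}$ for all $j$ and $k$, and such that the curvature of the Ricci flow starting from $g_0+h_j$ blows up in finite time.
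\end{theo}

\begin{coro}
Let $\beta\geq0$. The following statement holds if and only if $\beta\geq1/2$: whenever $\sup_M\sum_{k\leq5}R_0^{-\beta-k/2}|\nabla^kh|$ is small enough, the Ricci flow with bounded curvature starting from $g_0+h$ is immortal.
\end{coro}

In particular, the Bryant soliton is not $L^\infty$ stable, in contrast with Corollary \ref{coro-exp}.

Theorem \ref{theo-bry} is proved by tracking the tensor $\Ric-\nabla^2F$, where $F$ solves the heat equation. Its analogue for expanders is used by Deruelle, Schulze and Simon \cite{DSS}. Comparing solutions of the Lichnerowicz heat equation with the curvature goes back to Anderson and Chow \cite{AC} in dimension $3$, and to Brendle \cite{Bre13} under a positivity assumption. Lemma \ref{lem-cone} gives such a comparison in all dimensions, for an open curvature condition that contains the cylinder.

\begin{rk}
We do not prove Theorem \ref{theo-bry} under the sole assumption $|h|\leq\delta\sqrt{R_0}$, without derivative bounds. Nor do we prove it for other strictly stable asymptotically cylindrical solitons, because our argument uses the classification of $\kappa$-solutions.
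\end{rk}

\section{Existence}

In this section and the next, norms and derivatives refer to $g_0$. By Shi's formula \cite{Shi} and the soliton equation, (MRHF) reads, for $|h|\leq1/2$,
\begin{equation}\label{eq-h}
\partial_th=g^{ij}\nabla_i\nabla_jh+\nabla_Xh+2\Rm\ast h+Q,\qquad|Q|\leq C\big(|\nabla h|^2+|\Rm||h|^2\big).
\end{equation}
Let $\phi_t$ be the flow of $X$. After pulling back by $\phi_{-t}$ and rescaling, (MRHF) is the Ricci--DeTurck flow relative to the self-similar solution. The curvature of that solution is bounded, with all its derivatives, on bounded time intervals. We may therefore use the standard local theory; see \cite{Shi,Sim,SSS}, \cite[Sections 3 and 4]{Der} and \cite[Appendix A]{BK}.

\begin{prop}\label{prop-loc}
There are positive constants $\delta_0$ and $C_k$ with the following properties.
\begin{enumerate}
\item If $h_0$ is smooth and $C_0\|h_0\|_\infty\leq\delta_0$, then (MRHF) has a smooth solution on $M\times[0,1]$ with $|h|\leq C_0\|h_0\|_\infty$. It is a locally smooth limit of solutions to Dirichlet problems on an exhaustion of $M$. These obey the same bound and start from cut-offs of $h_0$.
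\item A solution on $M\times[t-1,t]$ with $|h|\leq\delta_0$ satisfies, for $k\geq1$,
\[
|\nabla^kh|(x,t)\leq C_k\sup\{|h|(y,s):\ t-1\leq s\leq t,\ d(y,\phi_{t-s}(x))\leq1\}.
\]
\end{enumerate}
\end{prop}

We decrease $\delta_0$ when needed. The exponent $3/2$ below is larger than $1$ in order to absorb the gradient terms. It is smaller than $2$ so that the barrier of the next section beats the weight $e^f$.

\begin{lemma}\label{lem-pt}
If $|h|\leq\delta_0$, then $\mathcal P|h|^{3/2}\leq0$ wherever $h\neq0$, where
\[
\mathcal P:=\partial_t-g^{ij}\nabla_i\nabla_j-X-\tfrac32\tilde\rho,\qquad\tilde\rho:=\rho+C|\Rm||h|.
\]
\end{lemma}

\begin{proof}
Put $\mathcal D=\partial_t-g^{ij}\nabla_i\nabla_j-X$, $w=|h|^2$ and $G=g^{ij}\langle\nabla_ih,\nabla_jh\rangle$. By \eqref{eq-h}, we have $\mathcal Dw\leq-(2-C\delta_0)G+2\tilde\rho w$. Moreover $g^{ij}\nabla_iw\nabla_jw\leq4wG$. Hence
\[
\mathcal Dw^{3/4}\leq\tfrac34w^{-1/4}(\mathcal Dw+G)\leq\tfrac32\tilde\rho\,w^{3/4}.\qedhere
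\]
\end{proof}

If $f\geq1$ is proper, then $e^{Ct}f$ is a proper strict supersolution of $\mathcal P$ for large $C$. Since $h$ is bounded, $|h|^{3/2}$ can then be compared with nonnegative supersolutions on $M$ or on $\{f\geq s\}$.

\begin{lemma}\label{lem-en}
Assume that the soliton is strictly stable and that $|h|\leq\delta\leq\delta_0$. Let $\chi$ be Lipschitz with compact support. Then
\[
\frac12\frac d{dt}\int\chi^2|h|^2d\mu_f\leq-(\lambda-C\delta)\int\chi^2|h|^2d\mu_f+(1+C\delta)\int|\nabla\chi|^2|h|^2d\mu_f.
\]
For a solution of a Dirichlet problem, this holds for every smooth $\chi$.
\end{lemma}

\begin{proof}
All integrals are taken against $d\mu_f$. Put $k=\chi h$ and $\mathcal E(k)=\int|\nabla k|^2-2\langle\Rm\ast k,k\rangle$. Then
\[
\int\chi^2\langle Lh,h\rangle=\mathcal E(k)-\int|\nabla\chi|^2|h|^2.
\]
After one integration by parts, the remaining terms $(g^{ij}-g_0^{ij})\nabla_i\nabla_jh+Q$ of \eqref{eq-h} contribute at most
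\[
C\delta\int|\nabla k|^2+(1+|X|^2)|k|^2+|\nabla\chi|^2|h|^2.
\]
The function $\Delta f$ is bounded, and
\[
\int(\Delta f+|X|^2)|k|^2=-2\int\langle\nabla_Xk,k\rangle\leq\int\tfrac12|X|^2|k|^2+2|\nabla k|^2.
\]
So $\int|X|^2|k|^2$ and $\int|\nabla k|^2$ are both at most $C\big(\mathcal E(k)+\int|k|^2\big)$. We conclude with $\mathcal E(k)\geq\lambda\int|k|^2$.
\end{proof}

\section{Convergence}

\subsection{Proof of Theorem \ref{theo-main}}
By $(\Hyp_a)$ and the soliton identities,
\begin{equation}\label{eq-f}
|\nabla f|^2=f\omega\,(1+O(1/f)),\qquad|\nabla^2f|\leq C\omega.
\end{equation}
The divergence of $\nabla f/|\nabla f|^2$ is thus $O(1/f)$ at infinity. Hence the volume of $\{s\leq f\leq s+1\}$ grows at most polynomially in $s$.

\begin{lemma}\label{lem-bar}
Let $W=f^{-3a/2}(1+f^{-\gamma/2})$ and $Z=e^{-7f/8}$. There is $s_0$ such that, if $\|h\|_a\leq\delta_0$, then $\mathcal PW\geq0$ and $\mathcal PZ\geq f\omega Z/20\geq Z/20$ on $\{f\geq s_0\}$.
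\end{lemma}

\begin{proof}
By $(\Hyp_a)$ we have $\tilde\rho\leq(a+Cf^{-\gamma})\omega$. Then \eqref{eq-f} gives
\begin{align*}
\mathcal PW&\geq\omega f^{-3a/2}\big(\tfrac\gamma2f^{-\gamma/2}-Cf^{-\gamma}-Cf^{-1}\big),\\
\mathcal PZ&\geq\big((\tfrac78-\tfrac{49}{64}-C\delta_0)|\nabla f|^2-C\omega\big)Z.\qedhere
\end{align*}
\end{proof}

\emph{Step 1: unit time.} For large $C$, the function $e^{Ct}f^{-3a/2}$ is a supersolution on all of $M$. So if $\|h(t_0)\|_a$ is small, Proposition \ref{prop-loc} continues the solution to $[t_0,t_0+1]$, and $\|h(t)\|_a\leq C\|h(t_0)\|_a$ there.

\emph{Step 2: a priori estimate.} Fix $\delta_1\leq\delta_0$ so that $C\delta_1\leq\min\{1,\lambda/2\}$ in Lemma \ref{lem-en}. Assume that $N:=\sup_{[0,T]}\|h(t)\|_a\leq\delta_1$. Put
\[
N_0=\|h_0\|_a,\qquad K=\{f\leq s_0\},\qquad m=\sup_{K\times[0,T]}|h|.
\]
Comparing $|h|^{3/2}$ with $N_0^{3/2}W+Cm^{3/2}Z$ on $\{f\geq s_0\}$, we get
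\begin{equation}\label{eq-out}
|h|\leq CN_0f^{-a}+Cm\,e^{-7f/12}\quad\text{on }M\times[0,T].
\end{equation}
In particular $N\leq C(N_0+m)$.

Apply Lemma \ref{lem-en} with $\chi=\min\{1,(s+1-f)_+\}$, where $s\geq s_0+1$. By \eqref{eq-out} and the volume bound,
\[
\frac d{dt}\int\chi^2|h|^2d\mu_f\leq-\lambda\int\chi^2|h|^2d\mu_f+C_sN_0^2+Cs^Ce^{-s/6}m^2.
\]
Therefore
\begin{equation}\label{eq-in}
\|h(t)\|_{L^2(\{f\leq s_0+1\})}\leq C_sN_0+\sigma(s)m,\qquad\text{where }\lim_{s\to\infty}\sigma(s)=0.
\end{equation}
For each $\varepsilon>0$ we have the interpolation inequality
\[
\sup_K|h|\leq\varepsilon\|\nabla h\|_\infty+C_\varepsilon\|h\|_{L^2(\{f\leq s_0+1\})}.
\]
For $t\geq1$, Proposition \ref{prop-loc} gives $\|\nabla h\|_\infty\leq CN$. Using Step 1 for $t\leq1$, we obtain
\[
m\leq CN_0+C\varepsilon(N_0+m)+C_\varepsilon\big(C_sN_0+\sigma(s)m\big).
\]
Choose first $\varepsilon$ and then $s$, so that the total coefficient of $m$ on the right is at most $1/2$. Then $m\leq CN_0$, hence $N\leq CN_0$, with $C$ independent of $T$. Together with Step 1, an induction over integer times proves long time existence and (1) for small $\delta$.

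\emph{Step 3: proof of (2).} Let $\ell>\limsup_{x\to\infty}f^a|h_0|$ and $\bar m>m_\infty:=\limsup_{t\to\infty}\sup_K|h|$. By comparison, there is $A$ such that $|h|^{3/2}\leq\ell^{3/2}W+AZ$ on $\{f\geq s_0\}$ for all times. Choose $t_0$ such that $\sup_K|h|\leq\bar m$ for $t\geq t_0$. A second comparison gives
\[
|h|^{3/2}\leq\ell^{3/2}W+C\bar m^{3/2}Z+Ae^{-(t-t_0)/20}Z\quad\text{on }\{f\geq s_0\}\times[t_0,\infty).
\]
So for large $t$, \eqref{eq-out} holds with $(\ell,\bar m)$ in place of $(N_0,m)$. The same is true of \eqref{eq-in} for each fixed $s$, since the initial term in the energy inequality decays. The argument of Step 2 gives $m_\infty\leq C\ell+\bar m/2$. Letting $\bar m\to m_\infty$, we get $m_\infty\leq C\ell$, and (2) follows from \eqref{eq-out}.

\emph{Step 4: proof of (3).} Here $\omega=1$ and $\kappa<a'-a$. After enlarging $s_0$, both $e^{-3\kappa t/2}f^{-3a'/2}$ and $e^{-3\kappa t/2}Z$ are supersolutions on $\{f\geq s_0\}$. Take $\delta$ so small that the rate given by Lemma \ref{lem-en} exceeds $\kappa$. Step 2 then applies to $e^{\kappa t}h$, with these two barriers and with $a'$ in place of $a$. The corresponding quantity $N$ is finite by the barrier of Step 1. This proves (3).

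Finally, by \eqref{eq-f}, $f$ is comparable to $f(x)$ on the set appearing in Proposition \ref{prop-loc}(2). This gives the derivative estimates.\qed

\subsection{Proof of Theorem \ref{theo-gen}}
Let $\chi=e^{-(1-b)f/2}$ and $\kappa=\lambda-(1-b)^2/4>0$. We have $|\nabla\chi|\leq(1-b)\chi/2$. Apply Lemma \ref{lem-en} to the Dirichlet approximations on successive unit time intervals, and use Fatou's lemma. For a small $\delta_1$, this gives $\int|h(t)|^2e^{bf}d\mu_{g_0}\leq Ie^{-\kappa t}$ as long as $|h|\leq\delta_1/C_0$.

For $t\geq1$ we may assume $|\nabla h|\leq1$. If $|h(x,t)|=m$, then $|h|\geq m/2$ on $B(x,m/2)$. Hence
\begin{equation}\label{eq-sup}
\|h(t)\|_\infty^{n+2}\leq2^{n+2}v^{-1}Ie^{-\kappa t}.
\end{equation}
Choose an integer $T\geq1$ beyond which \eqref{eq-sup} forces $\|h(t)\|_\infty\leq\delta_1/C_0^2$, and take $\delta=\delta_1C_0^{-T-2}$. By Proposition \ref{prop-loc}(1) and induction, the solution is immortal and satisfies \eqref{eq-sup}. Proposition \ref{prop-loc}(2) gives the convergence in $C^k$.\qed

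\subsection{Optimality in the fixed gauge}

\begin{prop}\label{prop-opt}
Let $f\geq1$ be proper and $a,\kappa\geq0$. Suppose that every smooth $h_0$ with $\|h_0\|_a$ small is the initial value of a solution to (MRHF) with $\|h(t)\|_a\leq Ce^{-\kappa t}\|h_0\|_a$ for all $t$. Then $L\geq\kappa$. If moreover the soliton is steady, strictly stable and not Ricci flat, then $\limsup_{x\to\infty}f^a|\Ric|>0$.
\end{prop}

\begin{proof}
Let $h^\varepsilon$ be the solution starting from $\varepsilon k_0$, where $\|k_0\|_a<\infty$. By local parabolic estimates, $h^\varepsilon/\varepsilon$ subconverges locally to the unique bounded solution $k(t)$ of $\partial_tk=-Lk$ starting from $k_0$. So $\|k(t)\|_a\leq Ce^{-\kappa t}\|k_0\|_a$. If $k_0$ has compact support, then $k(t)=e^{-tL}k_0$ and $\int\langle e^{-tL}k_0,k_0\rangle d\mu_f=O(e^{-\kappa t})$. The spectral theorem gives $L\geq\kappa$.

In the steady case, $L\Ric=0$. Suppose that $f^a|\Ric|\to0$, and take $k_0=(1-\chi_j)\Ric$, where $\chi_j$ are cut-off functions exhausting $M$. By strict stability, $k(t)=\Ric-e^{-tL}(\chi_j\Ric)$ tends locally to $\Ric$ as $t\to\infty$. Thus $\|\Ric\|_a\leq C\|(1-\chi_j)\Ric\|_a$, which tends to $0$ as $j\to\infty$.
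\end{proof}

\section{Back to the Ricci flow}

Pulling back a solution of (MRHF) by the flow of $-(X+V)$ gives a solution of $\partial_tg=-2\Ric-\epsilon g$, which is a Ricci flow after rescaling. Theorems \ref{theo-main} and \ref{theo-gen} therefore produce immortal Ricci flows, and their conclusions hold modulo diffeomorphisms and scaling.

The rest of this section proves Theorem \ref{theo-bry}. From now on $g_0$ is the Bryant soliton, with $f(o)=1$. Ricci flows are complete, with bounded curvature on compact time intervals. Geometric quantities refer to $g(t)$, and $\Box=\partial_t-\Delta$. By \emph{the cylinder} we mean the round $\mathbb S^{n-1}\times\mathbb R$.

\subsection{The Lichnerowicz heat equation}
In an evolving orthonormal frame, this equation reads
\begin{equation}\label{eq-lic}
\Box T=2\Rm\ast T.
\end{equation}
It is satisfied by $\Ric$, and by $\nabla^2F$ whenever $\Box F=0$; see \cite[Chapter 2]{CLN}.

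\begin{lemma}\label{lem-cone}
There are a constant $A=A(n)$ and an open cone $\mathcal K$ of algebraic curvature tensors, containing those of the cylinder and of the Bryant soliton, with the following property. Suppose that a Ricci flow has curvature in $\mathcal K$ everywhere, and that $T$ is a bounded solution of \eqref{eq-lic} with $|T|\leq\varepsilon R$ at $t=0$. Then $|T|\leq A\varepsilon R$ at all later times.
\end{lemma}

\begin{proof}
Let $c=5/4$ and $\mathcal C=\{T:\tr T\geq c|T|\}$. Define $\mathcal K$ by the conditions
\[
R>\tfrac43|\Ric|,\qquad G(T):=c\,\frac{\langle\Rm\ast T,T\rangle}{|T|}-\langle\Ric,T\rangle<0\quad\text{for all }T\in\partial\mathcal C\setminus\{0\}.
\]
This is an open convex $O(n)$-invariant cone.

Consider the cylinder of radius $1$, for which $R=\sqrt{n-1}\,|\Ric|$. Let $|T|=1$ and $\tr T=c$. Let $T'$ be the restriction of $T$ to the sphere factor, and $\tau=\tr T'$. Then $c-1\leq\tau\leq\sqrt{n-1}$ and $\langle\Rm\ast T,T\rangle=\tau^2-|T'|^2\leq\frac{n-2}{n-1}\tau^2$. Hence
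\[
-G(T)\geq(n-2)\tau\Big(1-\frac{c\tau}{n-1}\Big)>0,
\]
because $c<\sqrt2$. So the cylinder lies in $\mathcal K$. The curvature tensor of the round sphere is an average of cylinder tensors. By Lemma \ref{lem-bry}, that of the Bryant soliton is a nonnegative combination of the sphere and a cylinder. Both lie in $\mathcal K$ by convexity.

Let $T$ be a bounded solution of \eqref{eq-lic}, and put $\Phi=c|T|-\tr T$. Where $\Phi>0$, we have $\Box\Phi\leq2G(T)$. The function $G$ is Lipschitz with constant $C|\Rm|$, and it is nonpositive on $\partial\mathcal C$. Adding a multiple of $g$ to $T$ shows that $\operatorname{dist}(T,\partial\mathcal C)\leq C\Phi$. So $\Box\Phi\leq C|\Rm|\Phi$ where $\Phi>0$, and the maximum principle shows that $\mathcal C$ is preserved.

With $A=16(\sqrt n+c)$, both solutions $A\varepsilon\Ric\pm T$ start in $\mathcal C$. They stay there, so $c|A\varepsilon\Ric\pm T|\leq A\varepsilon R\pm\tr T$. Adding these two inequalities gives $c|T|\leq A\varepsilon R$.
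\end{proof}

\subsection{Good points}
The \emph{models} are the pointed manifolds $(M,R_0(y)g_0,y)$, $y\in M$, together with the cylinder of scalar curvature $1$. They form a compact set for smooth pointed convergence. A point $x$ of a Riemannian manifold $(N,g)$ is \emph{$\eta$-good} if $R(x)>0$ and $(N,R(x)g,x)$ is $\eta$-close to a model. It is an \emph{$\eta$-neck} if this model can be taken to be the cylinder. The identities behind the next lemma are used in a similar way in \cite{DZ}.

\begin{lemma}\label{lem-neck}
There is $\theta=\theta(n)>0$ such that the following hold at any $2\theta$-neck $x$. First, $\Delta R+2|\Ric|^2>0$. Second, if the manifold is a steady gradient soliton, then its curvature operator is positive at $x$.
\end{lemma}

\begin{proof}
The first assertion is clear. For the second, rescale so that $R(x)=1$, and let $Y$ be the gradient of the potential. Let $\pi$ be the projection onto the sphere factor. By \eqref{eq-id}, at $x$,
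\[
|\Rm(\cdot,\cdot,Y,\cdot)|\leq C\theta,\qquad\Rm(\cdot,Y,Y,\cdot)=(n-1)^{-2}\pi+O(\theta).
\]
The last tensor annihilates $Y$. So $Y$ is non zero and makes an angle $O(\theta)$ with the axis. Write a $2$-form as $\xi+v\wedge Y$, with $\xi\in\Lambda^2Y^\perp$ and $v\perp Y$. On it, the quadratic form of the curvature operator is at least $c(n)(|\xi|^2+|v|^2)-C\theta|\xi||v|$.
\end{proof}

By compactness of the models, we can fix $\eta_0\in(0,\theta/2)$ such that every $2\eta_0$-good point has the following properties:
\begin{itemize}
\item its curvature tensor lies in $\mathcal K$, satisfies $|\Rm|\leq CR$, and has uniformly positive isotropic curvature if $n\geq4$;
\item either it is a $\theta$-neck, or its curvature operator is at least $c(n)R$, with $c(n)>0$.
\end{itemize}
A complete manifold made of $2\eta_0$-good points is $\kappa$-noncollapsed on all scales, for some $\kappa=\kappa(n)$. We use the following classification.

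\begin{theo}[Brendle \cite{Bre20}, Brendle--Naff \cite{BN}]\label{theo-class}
Consider a complete, non compact, non flat ancient Ricci flow with bounded nonnegative curvature operator, which is $\kappa$-noncollapsed on all scales. If $n\geq4$, assume that it has uniformly positive isotropic curvature. Then it is a quotient of the shrinking cylinder or, up to scaling, the Bryant soliton.
\end{theo}

\subsection{A priori estimates}
Call a Ricci flow $(g(t))_{t\in[0,T)}$ \emph{$\delta$-admissible} if it starts from $g_0+h$ with $\|h\|_*\leq\delta$, and if all points are $\eta_0$-good at all times. Let $F$ solve $\Box F=0$ with $F(\cdot,0)=f$. On compact time intervals, $F-f$, $\nabla F$ and $\nabla^2F$ are bounded. Set
\[
S:=\Ric-\nabla^2F,\qquad H:=R+|\nabla F|^2-1.
\]

\begin{lemma}\label{lem-S}
For small $\delta$, a $\delta$-admissible flow satisfies, with $C=C(n)$,
\[
|S|\leq C\delta R,\qquad|H|\leq C\delta,\qquad R\leq2,\qquad|\nabla^jRm|\leq CR^{1+j/2}\quad(j\leq3).
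\]
\end{lemma}

\begin{proof}
Both $S$ and $H$ vanish on the soliton. So at $t=0$,
\begin{equation}\label{eq-init}
|S|\leq C\big(R_0|h|+|\nabla h|+|\nabla^2h|\big),\qquad|H|\leq C\big(|h|+|\nabla h|+|\nabla^2h|\big),
\end{equation}
where the right hand sides refer to $g_0$. Since $S$ solves \eqref{eq-lic}, Lemma \ref{lem-cone} gives $|S|\leq C\delta R$. Next,
\begin{equation}\label{eq-H}
\Box H=2|\Ric|^2-2|\nabla^2F|^2=2\langle S,\Ric+\nabla^2F\rangle,\qquad\Box R\geq\tfrac2nR^2.
\end{equation}
So $\pm H-C\delta R$ are subsolutions, and $|H|\leq C\delta(1+R)$. As $R\leq1+H$, we get $R\leq2$ and $|H|\leq C\delta$.

Goodness gives $|\nabla R|\leq CR^{3/2}$ and $|\partial_tR|\leq CR^2$. The curvature is therefore controlled on backward parabolic neighbourhoods at the curvature scale. Shi's local estimates give the last bound. When such a neighbourhood meets $t=0$, we use their version with initial derivative bounds \cite[Chapter 14]{Chow}.
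\end{proof}

\begin{prop}\label{prop-comp}
Let $g_i$ be $\delta_i$-admissible flows with $\delta_i\to0$. Let $(x_i,t_i)$ be space-time points, and put $Q_i=R(x_i,t_i)$. After passing to a subsequence, one of the following holds, with pointed $C^4$ convergence.
\begin{enumerate}
\item $\inf Q_i>0$, and $(M,g_i(t_i),x_i)\to(M,g_0,y)$ for some $y$, with $\nabla F_i\to\nabla f$ locally uniformly.
\item $Q_i\to0$, and $(M,Q_ig_i(t_i),x_i)$ converges to the cylinder.
\end{enumerate}
The conclusion of (1) also holds for a fixed $\delta$-admissible flow with $\delta$ small, provided that $\inf Q_i>0$ and $\sup_M(|S|+|H|)(\cdot,t_i)\to0$.
\end{prop}

\begin{proof}
Assume $\inf Q_i>0$. By Lemma \ref{lem-S} and noncollapsing, the metrics subconverge in $C^4$ to a complete limit with bounded curvature. The functions $F_i-F_i(x_i,t_i)$ subconverge to a function $F_\infty$ with $\nabla^2F_\infty=\Ric$ and $R+|\nabla F_\infty|^2=1$. The limit is thus a smooth non flat steady soliton, and $R>0$ by the strong maximum principle. All its points are $2\eta_0$-good, so its curvature operator is positive by Lemma \ref{lem-neck}. By Theorem \ref{theo-class} it is the Bryant soliton. The latter has no parallel vector field, so $F_\infty$ is its potential, and the normalization fixes the scale. This proves (1) and the last assertion.

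\begin{claim}\label{claim-neck}
There is $r_0>0$ such that, in a $\delta$-admissible flow with $\delta$ small, every point with $R\leq r_0$ is a $\theta$-neck. In particular, $\partial_tR>0$ at such points.
\end{claim}

Indeed, consider a sequence of points where $R=q\to0$. Rescale the metric by $q$ and $F$ by $q^{1/2}$. This leaves $|\nabla F|$ unchanged, so that $|\nabla F|^2=1+O(\delta+q)$ near these points. Since $|\nabla^2F|\leq CR$, the rescaled Hessian is $O(q^{1/2})$. Any local limit therefore carries a non zero parallel vector field, and its curvature operator cannot be positive. The claim follows from the choice of $\eta_0$.

Now assume $Q_i\to0$. Put
\[
\tilde g_i(s)=Q_ig_i(t_i+s/Q_i),\qquad\tilde F_i=Q_i^{1/2}\big(F_i-F_i(x_i,t_i)\big).
\]
Where $1/4\leq\tilde R\leq4$, every point is a $\theta$-neck, $|\tilde\nabla\tilde F_i|\to1$ and $\tilde\nabla^2\tilde F_i\to0$. In any local limit, the gradient of $\tilde F_i$ becomes a parallel unit field. This field is almost axial, and the scalar curvature is constant along it. Let $\gamma_i$ be the gradient line of $\tilde F_i(\cdot,0)$ through $x_i$. It follows that $\tilde R\to1$ uniformly on $\gamma_i([-D,D])$, for each fixed $D$.

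The components of the level sets of $\tilde F_i$ through these points are cross sections of the corresponding necks. For large $i$, they fill a tube that contains $B_{\tilde g_i(0)}(x_i,D/2)$ and on which $\tilde R\leq2$. By Claim \ref{claim-neck}, the bound $\tilde R\leq2$ holds on this tube at all earlier times too.

Hence the flows subconverge to a complete limit with bounded curvature, defined for $-\tau<s\leq0$, where $\tau=\lim Q_it_i\in[0,\infty]$. If $\tau=0$, the limit is a single time slice. Since $\partial_s\tilde F_i=\tilde\Delta\tilde F_i\to0$, the limit of $\tilde F_i$ is independent of time, and it has parallel unit gradient. So the limit flow is a product $g_N(s)+dz^2$ on $N\times\mathbb R$. The bound $|\partial_tR|\leq CR^2$ keeps its scalar curvature positive. All its points are $2\eta_0$-good $2\theta$-necks. Thus $N$ is diffeomorphic to $\mathbb S^{n-1}$, and $g_N(s)$ has positive curvature operator.

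If $\tau=\infty$, the limit is the cylinder by Theorem \ref{theo-class}. Suppose that $\tau<\infty$. Then $cQ_i\leq R(x_i,0)\leq Q_i$ for some $c>0$. So $x_i\to\infty$, and the rescaled initial metrics converge to a round cylinder. By Lemma \ref{lem-S}, the metrics and their curvature tensors are uniformly Lipschitz in $s$, up to the initial time. Hence $g_N$ starts with constant curvature. The maximum principle on the closed manifold $N$ shows that it keeps constant curvature.
\end{proof}

\subsection{Proof of Theorem \ref{theo-bry}}

\begin{claim}\label{claim-pers}
There are $\eta_1,t_1>0$ with the following property. Suppose that at time $t$ all points are $\eta_1$-good and the two curvature bounds of Lemma \ref{lem-S} hold. Then the flow extends to $[t,t+t_1]$, and all points are $\eta_0$-good on this interval.
\end{claim}

Indeed, by \cite{Shi} the flow extends for a definite time, with $|\Rm|+|\nabla\Rm|\leq C$. On this interval, $\Box|\Rm|\leq C|\Rm|$, and $e^{Cs}R(\cdot,t)$ is a supersolution of the same inequality at time $t+s$. So $|\Rm|\leq CR(\cdot,t)$. Shi's estimates with initial derivative bounds then give $|\nabla^j\Rm|\leq CR(\cdot,t)^{1+j/2}$ for $j\leq3$. The rescaled time slices are therefore precompact in $C^4$. Their distortion from the slice at time $t$ is $O(t_1)$, so any limit as $\eta_1,t_1\to0$ is a model. This proves the claim.

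\emph{Proof of (1).} For small $\delta$, the initial metric satisfies the hypothesis of Claim \ref{claim-pers}. By Lemma \ref{lem-S} and Proposition \ref{prop-comp}, so does every time slice of a $\delta$-admissible flow. Hence the flow is immortal and $\delta$-admissible.

Let $p_t$ be a minimum point of the proper function $F(\cdot,t)$. There $\nabla F=0$, so $R=1+H\geq1-C\delta$. The only critical point of $f$ is $o$, so Proposition \ref{prop-comp}(1) proves (1). Moreover $\Delta F=R-\tr S\geq1-C\delta$ at $p_t$, whence
\begin{equation}\label{eq-minF}
\min_MF(\cdot,t)\geq(1-C\delta)t.
\end{equation}

\emph{Proof of (2).} By Lemma \ref{lem-bry}, $\rho<R_0$ on the Bryant soliton. Choose $\alpha\in(1/2,1)$ such that $\rho\leq\alpha^2R_0$ on the compact set $\{R_0\geq1/4\}$. Then, on the whole soliton,
\[
\rho+\alpha^2|\nabla f|^2\leq\alpha^2+\tfrac14(1-\alpha^2)<\alpha.
\]
Fix $\beta$ strictly between the last two numbers. Now let $\rho$ denote the largest eigenvalue of $2\Rm\ast$ for $g(t)$; it is positive since $R>0$. We use Proposition \ref{prop-comp}(1) where $R$ is bounded below, and the bounds $\rho\leq CR$ and $|\nabla F|^2\leq1+C\delta$ elsewhere. They give $\kappa>0$ such that $\rho+\alpha^2|\nabla F|^2\leq\beta-\kappa$ on $M\times[0,\infty)$ when $\delta$ is small. So $E:=e^{\beta t-\alpha F}$ satisfies
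\[
\Box E=(\beta-\alpha^2|\nabla F|^2)E\geq(\rho+\kappa)E.
\]
By \eqref{eq-minF}, $\sup_ME\to0$ as $t\to\infty$ when $\delta$ is small.

Let $\varepsilon>0$. By \eqref{eq-init} and the decay assumption, we can write $S=S'+S''$, where $S'$ and $S''$ are bounded solutions of \eqref{eq-lic} such that, at $t=0$, $|S'|\leq\varepsilon R$ and $S''$ has compact support. Lemma \ref{lem-cone} gives $|S'|\leq A\varepsilon R$. Since $\Box|S''|\leq\rho|S''|$, we also have $|S''|\leq C_\varepsilon E$.

By \eqref{eq-H}, $|\Box H|\leq C\varepsilon R^2+C_\varepsilon E$. At $t=0$ we have $|H|\leq\varepsilon+C_\varepsilon E$. The maximum principle yields $|H|\leq\varepsilon+C\varepsilon R+C'_\varepsilon E$ for all times. As $\varepsilon$ is arbitrary, $\sup_M(|S|+|H|)\to0$ as $t\to\infty$. The last assertion of Proposition \ref{prop-comp} now gives $(M,g(t),p_t)\to(M,g_0,o)$. The convergence is smooth by Shi's estimates.\qed

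\section{Neckpinches}

We prove Theorem \ref{theo-pinch}. Rotationally symmetric neckpinches were constructed by Angenent and Knopf \cite{AK}; here we need control on the size of the perturbation.

Write $g_0=ds^2+u_0g_{\mathbb S^{n-1}}$, and put $\nu=2(n-2)$ and $c_0=\sup|\nabla u_0|$. Fix a smooth function $\zeta:\mathbb R\to[0,1]$, supported in $[-2,2]$, equal to $1$ on $[-1,1]$, with $|\zeta'|\leq3/2$. Let $\ell=\Lambda\sqrt r$, where $\Lambda\geq1$ is a constant to be chosen and $r$ is large. Set
\[
g(0)=ds^2+u(\cdot,0)\,g_{\mathbb S^{n-1}},\qquad u(\cdot,0)=u_0+4\ell\,\zeta\Big(\frac{u_0-r}{\ell}\Big).
\]
By Lemma \ref{lem-bry}, $|\nabla^k(g(0)-g_0)|\leq C_kR_0^{(1+k)/2}$, with $C_k$ independent of $r$. The choice of $\zeta$ gives
\begin{equation}\label{eq-u0}
r+4\ell-5|u_0-r|\leq u(\cdot,0)\leq r+2\ell+5|u_0-r-2\ell|.
\end{equation}
Put $\mu=5c_0^2/\sqrt r$ and $T=(r+2\ell+5\sqrt r)/(\nu-\mu)$. Suppose, for a contradiction, that the flow exists on $[0,T]$ with bounded curvature. By uniqueness \cite{CZ}, it has the form $ds^2+u\,g_{\mathbb S^{n-1}}$, where $s$ is the arclength at time $t$. With $\psi=\sqrt u$ and $q=\psi_s$, the equations of \cite{AK} give
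\[
\Box u=-\nu-4q^2,\qquad4q^2=\frac{|\nabla u|^2}{u},\qquad q_t=q_{ss}+(n-3)\frac{qq_s}{\psi}+(n-2)\frac{q(1-q^2)}{\psi^2}.
\]
We claim that $|q|\leq1$. This holds at $t=0$ for large $r$, and $q=1$ at the tip. On $[0,T]$, the maximum principle gives $|\Rm|+|\nabla\Rm|\leq C_T/f$. Since $|q_t|\leq C(|\Rm||q|+\psi|\nabla\Rm|)$ and $\psi\leq C_T\sqrt f$, the function $q$ tends to $0$ at infinity. The claim follows from the maximum principle applied to the equation for $q$.

Let $\xi$ solve $\Box\xi=0$ with $\xi(\cdot,0)=u_0$ and $\xi-u_0$ bounded. Then $\xi$ is proper and $|\nabla\xi|\leq c_0$. Let $\varphi(x)=\sqrt{r+x^2}$, so that $|\varphi'|\leq1$ and $0\leq\varphi''\leq r^{-1/2}$. The functions
\[
U=r+2\ell+5\varphi(\xi-r-2\ell)-(\nu-\mu)t,\qquad Y=r+3\ell-5\varphi(\xi-r)-(\nu+\mu)t
\]
satisfy $\Box U\geq-\nu\geq\Box Y$ and $|\nabla Y|\leq5c_0$. By \eqref{eq-u0} and the maximum principle, $u\leq U$.

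\begin{claim}\label{claim-low}
Let $K=225c_0^2$ and $\Phi(y)=y+5K\log(1+y/K)$. For large $r$, we have $u>\Phi(Y)$ on the compact set $\{Y\geq0\}$.
\end{claim}

At $t=0$, this follows from \eqref{eq-u0}, because $\Phi(Y)<Y+\ell$ there. Consider a first point of equality. At this point, $\Box(u-\Phi(Y))\leq0$, $u\geq Y$ and $|\nabla u|=\Phi'(Y)|\nabla Y|\leq30c_0$. Therefore
\[
4q^2\leq\min\Big\{4,\frac{4K}Y\Big\}\leq\frac{8K}{K+Y}.
\]
On the other hand, since $\nu\geq2$,
\[
\Box\Phi(Y)\leq-\nu-\frac{5\nu K}{K+Y}+\frac{125c_0^2K}{(K+Y)^2}\leq-\nu-\frac{9K}{K+Y}<\Box u.
\]
This contradiction proves the claim.

For $r$ large in terms of $\Lambda$, we have $(\nu+\mu)T\leq r+2\ell+C\sqrt r$, with $C$ independent of $\Lambda$. Choose $\Lambda>C+5$. Then $Y>0$ on $\{\xi=r\}$ for all $t\leq T$, so $u>0$ there by Claim \ref{claim-low}. Since $u$ vanishes at the tip and $\xi(o,0)=0$, it follows that $\xi(o,t)<r$ for all $t\leq T$.

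As $\xi(\cdot,T)$ is proper, there is a point $x\neq o$ with $\xi(x,T)=r+2\ell$. At this point $0<u\leq U=0$, which is absurd. So the curvature blows up by time $T$. Letting $r\to\infty$ along a sequence proves Theorem \ref{theo-pinch}.\qed

\appendix
\section{Appendix}

\subsection{Identities on gradient Ricci solitons}
On a gradient Ricci soliton, $\Delta f=R+n\epsilon/2$ and $|\nabla f|^2+R-\epsilon f$ is constant; see \cite[Chapter 4]{CLN}. In the steady case, $R\geq0$, $L\Ric=0$ and $\nabla R=-2\Ric(\nabla f)$. Moreover,
\begin{equation}\label{eq-id}
\begin{split}
\Rm(e_k,e_i,\nabla f,e_j)&=\nabla_k\Ric_{ij}-\nabla_i\Ric_{kj},\\
\Rm(\cdot,\nabla f,\nabla f,\cdot)&=\Delta\Ric-\tfrac12\nabla^2R+2\Rm\ast\Ric-\Ric^2.
\end{split}
\end{equation}
The first identity is the Ricci identity for $\nabla^3f$. The second follows by contracting the first with $\nabla f$.

\subsection{The Bryant soliton}
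We recall the following facts from \cite{Bry} and \cite[Chapter 1]{Chow}. The metric $g_0=ds^2+u_0g_{\mathbb S^{n-1}}$, $u_0=\psi^2$, has positive curvature operator. At infinity, $f$, $u_0$ and $1/R_0$ are comparable to $s$, and $(M,R_0(y)g_0,y)$ converges smoothly to the cylinder as $y\to\infty$. In particular, $|\nabla^j\Rm|\leq C_jR_0^{1+j/2}$.

\begin{lemma}\label{lem-bry}
The radial and spherical sectional curvatures satisfy $K_{\rm rad}\leq K_{\rm sph}$. Moreover, $\rho<R_0$, $\rho\leq f^{-1}+O(f^{-2}\log f)$, and $|\nabla^ju_0|\leq C_jf^{(1-j)/2}$ for $j\geq1$.
\end{lemma}

\begin{proof}
Put $D=K_{\rm sph}-K_{\rm rad}$. Let $\varrho=K_{\rm rad}+(n-2)K_{\rm sph}$ be the spherical eigenvalue of $\Ric$. We have $K_{\rm sph}'=-2D\psi'/\psi$, and the first identity in \eqref{eq-id} reads
\[
\varrho'+(n-2)D\psi'/\psi=-f'K_{\rm rad}.
\]
Hence $(\psi^nD)'=\psi^nf'K_{\rm rad}\geq0$, so $D\geq0$. It follows that $\varrho$ is the largest eigenvalue of $\Ric$.

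In a basis that diagonalizes $h$, with sectional curvatures $K_{ij}$,
\[
\langle\Rm\ast h,h\rangle=\sum_{i\neq j}K_{ij}h_ih_j\leq\sum_{i\neq j}K_{ij}h_i^2\leq\varrho|h|^2.
\]
So $\rho\leq2\varrho<R_0$.

By \eqref{eq-id}, $K_{\rm rad}=O(f^{-2})$. The soliton equation gives
\[
u_0'f'=2u_0\varrho=2(n-2)(1-\psi'^2)+2u_0K_{\rm rad}.
\]
The first equality and its derivatives give the bounds on $\nabla^ju_0$. In particular, $\psi'^2=O(1/f)$. The second equality then gives $du_0/df=2(n-2)+O(1/f)$, so $u_0=2(n-2)f+O(\log f)$. Thus $2\varrho=f^{-1}+O(f^{-2}\log f)$.
\end{proof}

\end{document}
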